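# Guaranteed exposures for WIMPs in an uncertain electron recoil fog

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projections for electroweak (EW) WIMPs in xenon are limited by atmospheric neutrino nuclear recoils and by leaking solar neutrino electron recoils. We determine the exposure needed for a $5\sigma$ discovery when both backgrounds have systematic errors of arbitrary shape. We identify the optimal analysis and prove closed-form upper and lower bounds on its exposure, valid at finite event counts. The detector enters only through an effective acceptance, which we bound with two numbers. An unknown factor $\kappa$ in the electron recoil leakage costs acceptance only as $\ln\kappa$. For benchmark inputs, a 20% flux error and $\kappa=2$, every real WIMP at its central rate can be excluded (discovered) with 45 (370) tonne years. If the triplet rate is 35% lower, 90 (950) tonne years suffice.

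## I. Introduction

Thermal freeze-out fixes the mass of an EW multiplet, and gauge interactions fix its scattering rate [1–3]. The exposure needed to test these candidates is therefore a definite target for detectors such as XLZD, which aims at 200–1000 tonne years (t·y) [4].

Bloch, Bottaro, Redigolo and Vittorio [5] computed this exposure with a NEST simulation. They included both the nuclear recoil (NR) neutrino fog [6] and the electron recoil (ER) fog. They found that 50 (300) t·y can exclude (discover) all real WIMPs. Their result assumes exactly known backgrounds, and it obtains the $5\sigma$ threshold by a Gaussian extrapolation. They single out the uncertain ER response as an open problem. The concern is concrete, since inner-shell vacancies make neutrino events more NR-like than the $\beta$ decays used for calibration [7].

The closest study of this problem is Ref. [8], which considers two models of ER rejection uncertainty at a fixed 50% acceptance. Ref. [7] simulates one specific distortion, and Ref. [9] gives general safeguards against mismodeling. To our knowledge, the optimal exposure under arbitrary distortions has not been determined.

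Here we remove both assumptions of Ref. [5]. Our main result is Eqs. (7)–(10). They bracket the best possible discovery exposure for any detector response, with or without systematics. Table I evaluates them.

| $R$ [(t·y)$^{-1}$] | No systematics | $\kappa=1$ | $\kappa=2$ | $\kappa=4$ | $\kappa=2$, without Eq. (3) | Exclusion, $\kappa=2$ |
|---|---|---|---|---|---|---|
| 0.09 (low 3-plet) | 340–412 | 440–543 | ≤ 950 | ≤ 2120 | ≤ 2140 | ≤ 90 |
| 0.14 (3-plet) | 157–203 | 189–248 | ≤ 370 | ≤ 670 | ≤ 510 | ≤ 45 |
| 0.26 (5-plet) | 55–80 | 62–92 | ≤ 118 | ≤ 176 | ≤ 129 | ≤ 20 |

*Table I. Exposure in t·y for a $5\sigma$ discovery and, in the last column, for a 90% exclusion. Columns labeled by $\kappa$ include a 20% NR error. The inputs are those of Eq. (12). No analysis can beat the lower end of a range, and every upper value is sufficient.*

The likelihood test of Ref. [5] is already optimal for known backgrounds. Our gain is therefore a guarantee under weaker assumptions, not a smaller exposure. We ran no simulation. The bounds are proved in general, while the entries of Table I are evaluations of them for stated benchmark inputs.

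Sec. II defines the problem and states the results. Sec. III applies them to EW WIMPs, and Sec. IV discusses the inputs. The proofs are in the Appendices.

## II. Signal, backgrounds and analysis

### A. Signal and nominal backgrounds

Let $\mathbf x$ denote the measured quantities, for example (cS1, cS2). Events form a Poisson process. Per unit exposure, the signal density is $R\,s(\mathbf x)$ with $\int s=1$.

As in Ref. [5], we give the nominal NR background the shape of a heavy WIMP signal, $a\,s(\mathbf x)$. The nominal ER density $e(\mathbf x)$ is any integrable function and may include radon. Define

$$y(\mathbf x)=\frac{e(\mathbf x)}{s(\mathbf x)},\qquad \langle f\rangle=\int f(y(\mathbf x))\,s(\mathbf x)\,d\mathbf x. \tag{1}$$

The cut $y\le Y$ has acceptance $\epsilon(Y)=\langle 1_{y\le Y}\rangle$ and ER leakage rate $L(Y)=\langle y\,1_{y\le Y}\rangle$.

Two numbers will summarize the detector. The first is the mean purity of NR neutrino events,

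$$\epsilon_0=\Big\langle\frac{a}{a+y}\Big\rangle. \tag{2}$$

The second, $\xi$, bounds the fraction of the signal in any e-fold of $y$:

$$\epsilon(Y')-\epsilon(Y)\le \xi\,\ln(Y'/Y)\qquad (0<Y<Y'). \tag{3}$$

For example, suppose that in each S1 slice the two bands are Gaussians of equal width, separated by $d\ge d_{\min}$ standard deviations. Then $\ln y$ is Gaussian with standard deviation $d$ in each slice. Averaging over slices gives Eq. (3) with $\xi=1/(\sqrt{2\pi}\,d_{\min})$.

### B. Background uncertainties

Let $B(Y)$ be the true background rate passing the cut $y\le Y$. We call a background *allowed* if, for every $Y$,

$$a_-\epsilon(Y)+L(Y)/\kappa\;\le\;B(Y)\;\le\;a_+\epsilon(Y)+\kappa L(Y), \tag{4}$$

where $a_-\le a\le a_+$ and $\kappa\ge1$. This includes every bin-by-bin distortion of the ER density by up to a factor $\kappa$. It is less restrictive than that, because it constrains only integrated rates.

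We define $T_{\rm disc}$ as the smallest exposure at which some test has both of these properties:

- It claims discovery with probability at most $\Phi(-5)$ under every allowed background.
- It claims discovery with probability at least $1/2$ under signal plus nominal background.

Here $\Phi$ is the standard normal distribution function. Likewise, at $T_{\rm exc}$ some test excludes a true signal with probability at most $0.1$ for every allowed background. It excludes with probability at least $1/2$ under the nominal background alone.

Ties may be broken at random. Without systematics these are the median sensitivities of Ref. [5].

### C. Analysis

Define two linear functions of $y$:

$$\begin{aligned}\text{discovery:}\quad&\lambda_0=a_++\kappa y,&&\lambda_1=R+a+y,\\ \text{exclusion:}\quad&\lambda_0=a+y,&&\lambda_1=R+a_-+y/\kappa.\end{aligned} \tag{5}$$

**The optimal test.** At every exposure, the optimal test places a threshold on

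$$S=\sum_{\rm events}w(y_i),\qquad w=\max\{0,\ln(\lambda_1/\lambda_0)\}. \tag{6}$$

This is proved in Appendix A.1. It is an application of the least favorable pairs of Huber and Strassen, which Geraniotis and Poor adapted to Poisson processes [10].

We now specialize to discovery. Let $\Delta=R+a-a_+$ be positive, and set

$$W=\ln\frac{R+a}{a_+},\qquad y_c=\frac{\Delta}{\kappa-1},\qquad g_0=(R+a)W-\Delta .$$

Let $g(y)=\lambda_1\ln(\lambda_1/\lambda_0)-\lambda_1+\lambda_0$ for $y<y_c$, and $g(y)=0$ otherwise. Then $g(0)=g_0$. The effective acceptance is $\epsilon_{\rm eff}=\langle g\rangle/g_0$.

**The exposure.** For every detector response and $W\le4$,

$$\boxed{\;\frac{12.5-W^2/8}{\epsilon_{\rm eff}\,g_0}\;\le\;T_{\rm disc}\;\le\;\frac{12.54+W/10+W^2/4}{\epsilon_{\rm eff}\,g_0}\;} \tag{7}$$

The two sides differ by less than 9% for $W\le1.5$. The leading term is the Asimov estimate [11] for the pair in Eq. (5). That estimate is normally justified asymptotically. Appendix A bounds its error at finite counts, using the fact that the NR fog caps every weight at $W$.

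**The effective acceptance.** Define

$$\frac1{y_1}=\max\Big\{\frac1a,\ \frac{\kappa(e^W-1)-W}{g_0}-\frac2{y_c}\Big\},\qquad m(y)=\frac{(1-y/y_c)_+^2}{1+y/y_1},$$

where $(z)_+=\max(z,0)$. For every detector,

$$\epsilon_{\rm eff}\ge m\big(a/\epsilon_0-a\big). \tag{8}$$

For every detector obeying Eq. (3),

$$\boxed{\;\epsilon_0-\xi\Lambda\;\le\;\epsilon_{\rm eff}\;\le\;\epsilon_0+\xi\Big[\ln\frac{a_+}{a}+\frac{(R+a)W^2}{2g_0}-1\Big]\;} \tag{9}$$

with

$$\Lambda=\ln\frac a{y_c}-\frac1q+\Big(1+\frac1q\Big)^2\ln(1+q),\qquad q=\frac{y_c}{y_1}. \tag{10}$$

At $\kappa=1$ the limit $y_c\to\infty$ gives $\Lambda=0$. Appendix B proves these bounds, which have three consequences.

*The 50% rule becomes a bound.* Without systematics, $\epsilon_{\rm eff}\ge\epsilon_0$ at every signal rate, and $\epsilon_{\rm eff}\to\epsilon_0$ as $R\to0$. Ref. [5] observed numerically that the ER fog acts roughly like a 50% acceptance at low rates. Eq. (2) identifies this acceptance, and Eq. (9) limits its variation with $R$.

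*The cost of ER mismodeling is logarithmic.* At large $\kappa$, $y_c$ falls as $1/\kappa$ and $q$ tends to a constant. Hence $\Lambda=\ln\kappa+O(1)$.

The coefficient $\xi$ of this logarithm cannot be reduced. Take $\ln y$ uniform on an interval of length $1/\xi$ centered on $\ln a$, so that $\epsilon_0=1/2$. While $\ln y_c$ lies in this interval, $\epsilon_{\rm eff}\le\epsilon(y_c)=\tfrac12-\xi\ln(a/y_c)$.

*The floor is known exactly.* Discovery is possible at some exposure if and only if $\langle g\rangle>0$, that is,

$$R>a_+-a+(\kappa-1)\,y_{\min}, \tag{11}$$

where $y_{\min}$ is the lower end of the support of $y$. A fixed cut has the higher floor obtained by replacing $y_{\min}$ with $L/\epsilon$. For the Gaussian bands above, $y_{\min}=0$, and the ER fog adds nothing to the floor for any finite $\kappa$.

## III. Implications for WIMPs

We use the following benchmark, which is explained in Sec. IV:

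$$a=0.04\ (\text{t·y})^{-1},\qquad a_\pm=(1\pm0.2)\,a,\qquad \epsilon_0=\tfrac12,\qquad \xi=\tfrac16. \tag{12}$$

### A. Real WIMPs

The central rates of the real multiplets $n=3,5,\dots,13$ are about $0.14,\ 0.27,\ 0.30,\ 0.36,\ 0.45$ and $0.55$ per t·y. Extra signal only increases $S$, so each guarantee in Table I also covers all larger rates. Table II lists the intermediate quantities for $\kappa=2$.

| $R$ | $W$ | $g_0$ | $y_c$ | $y_1$ | $\Lambda$ | $\epsilon_0-\xi\Lambda$ |
|---|---|---|---|---|---|---|
| 0.09 | 0.996 | 0.04752 | 0.082 | 0.0377 | 1.285 | 0.286 |
| 0.14 | 1.322 | 0.1059 | 0.132 | 0.04 | 0.980 | 0.337 |
| 0.26 | 1.833 | 0.2978 | 0.252 | 0.04 | 0.670 | 0.388 |

*Table II. Quantities entering Eqs. (7) and (9) for $\kappa=2$. Rates are in (t·y)$^{-1}$.*

Without systematics, our range for the 3-plet is comparable to the 300 t·y of Ref. [5]. The inputs are not identical, so exact agreement is not expected.

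The Gaussian extrapolation used there can also be optimistic. For a Poisson background of mean 4, it puts the threshold at $4+3.04\,(8-4)=16.2$ events. The probability of exceeding this is $1.1\times10^{-6}$, four times $\Phi(-5)$.

With systematics, the exclusion claim survives at the central rates, since 45 t·y suffices (Appendix C). Discovery is more affected. At the low 3-plet rate, the flux error alone makes 440 t·y *necessary* for any analysis. A further factor of two in ER leakage still leaves all real WIMPs within 950 t·y.

### B. Complex WIMPs

The same guarantees hold wherever the Higgs couplings leave $R\ge0.09$ per t·y. We can also treat the $3_1$ and $2_{1/2}$ multiplets, which Ref. [5] omitted from its exposure projections because flux systematics dominate.

For the $3_1$, $\sigma_N=3.5\times10^{-48}\,{\rm cm}^2$ [5] and a mass of 2.85 TeV [2] give $R\simeq0.024$. This exceeds $a_+-a=0.008$. However, Eqs. (7) and (9) require more than $9\times10^3$ t·y for discovery, even at $\kappa=1$.

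For the $2_{1/2}$, $R\lesssim10^{-3}$. By Eq. (11), no exposure suffices under the uncertainties of Eq. (4).

## IV. Signal rate and uncertainties

### A. The signal rate

With the notation and central halo parameters of Ref. [5],

$$R=\frac{A^2\rho_{\rm DM}}{2\mu_N^2}\frac{\sigma_N}{m_{\rm DM}}\int_{5\,{\rm keV}}^{60\,{\rm keV}}F^2(E_R)\,\eta(v_{\min})\,dE_R .$$

At five equally spaced energies, the Helm form factor gives $F^2=0.784,\ 0.386,\ 0.176,\ 0.072,\ 0.025$. A Maxwellian halo gives $2v_\oplus\eta=1.71,\ 1.64,\ 1.57,\ 1.50,\ 1.43$. Simpson's rule then gives $0.0132$ GeV for the integral, in natural units.

For the 3-plet, $\sigma_N=2.06\times10^{-47}\,{\rm cm}^2$ [5], $m_{\rm DM}=2.86$ TeV [1] and $\rho_{\rm DM}=0.3\ {\rm GeV/cm^3}$ yield $R=0.148$ per t·y. We round this down to 0.14. The other rates follow by scaling with $\sigma_N/m_{\rm DM}$. The value 0.09 is a pessimistic benchmark for cross section and halo errors.

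### B. Detector inputs

We took $a$ from the LZ expectation of about 0.12 atmospheric events in 3.3 t·y [12], rounded up for selection losses.

The value $\epsilon_0=1/2$ reflects the low-rate behavior reported in Ref. [5]. We have not recomputed it from their templates. For $\epsilon_0=0.4$, the 3-plet guarantee at $\kappa=2$ rises from 370 to 530 t·y.

Ref. [8] considers leakage fractions from $2\times10^{-4}$ to $2\times10^{-3}$ at 50% acceptance. For equal-width Gaussian bands these imply $d\ge2.87$ and $\xi\le0.14$. We use $1/6$ to leave some margin. Eq. (3) remains an assumption about the real detector, which can be checked with one histogram of $\ln y$. Eq. (8) does not need it.

The value $\kappa=2$ is also a benchmark. It is the change in leakage at $4\sigma$ if 15% of ER events shift toward the NR band by half a standard deviation.

Finally, one may require 50% discovery probability for *every* allowed background, not just the nominal one. This also covers departures of the NR shape from the signal shape within Eq. (4). The proofs of Eq. (7) and of the lower bounds on $\epsilon_{\rm eff}$ carry over with $\lambda_1=R+a_-+y/\kappa$. In the definitions, replace $R+a$ by $R+a_-$, $\kappa-1$ by $\kappa-1/\kappa$, and the term $-W$ in $1/y_1$ by $-W/\kappa$. The 3-plet guarantee at $\kappa=2$ becomes 480 t·y.

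## V. Conclusions

We have extended the discovery curve of Ref. [5] to backgrounds with arbitrary shape errors, and have bracketed it in closed form without a Gaussian extrapolation. The two fogs behave differently. The NR flux error subtracts directly from the signal rate. The ER error can be avoided by moving to purer events, at a logarithmic cost in acceptance.

For our benchmark, knowing the ER leakage to a factor of two is enough to discover any real EW WIMP within 1000 t·y. A given experiment can replace the benchmark by evaluating the single average $\langle g\rangle$ on its own templates.

## Appendix A: Likelihood analysis

### 1. The optimal test

Where $w>0$ it decreases with $y$. Each set $\{w>z\}$ with $z>0$ is therefore a cut on $y$.

Let $N(z)$ be the expected number of events with weight above $z$. Then $S$ has the law of $\sum_k N^{-1}(\Gamma_k)$, where $\Gamma_k$ is a unit-rate Poisson process and $N^{-1}$ is the generalized inverse. Increasing $N$ pointwise thus increases $S$ stochastically.

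By Eq. (4), $S$ is stochastically no larger under the no-signal hypothesis than under the density $s\lambda_0$. Under the signal hypothesis it is stochastically no smaller than under $s\lambda_1$. So a threshold on $S$ performs at least as well as it does for this pair.

Conversely, these laws of $S$ are attained.

- For discovery, $s\min(\lambda_0,\lambda_1)$ is an allowed background, to be tested against $s\lambda_1$.
- For exclusion, $s\max(\lambda_0,\lambda_1)$ is signal plus an allowed background, to be tested against $s\lambda_0$.

Where $s=0$ we keep the nominal background. In both cases the log-likelihood ratio is $S$ minus a constant. By the Neyman–Pearson lemma, no test does better.

If $\langle g\rangle=0$, the two discovery densities coincide. Otherwise $S$ has different means under them and separates them as the exposure grows. This proves Eq. (11).

### 2. The power function

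We compare the derivative of the power function with that of a Gaussian in the signed likelihood root. Zubkov and Serov used this idea for the binomial law [13].

Fix an exposure $T$ and write $I=\langle g\rangle>0$. Let $\nu$ be the intensity of the positive weights under $s\lambda_1$. It is a finite measure on $(0,W]$. Let $E_\theta$ denote expectation under the intensity $e^{\theta w}\nu$. Then $\theta=0$ is the signal hypothesis and $\theta=-1$ is the least favorable background.

Define

$$K(\theta)=\int(e^{\theta w}-1)\,d\nu,\qquad \bar S=K'(0),\qquad D(\theta)=K(\theta)-\bar S\theta .$$

Then $D(-1)=IT\equiv Z^2/2$. Also $\sigma^2\equiv D''(0)\ge Z^2$, because $e^{-w}-1+w\le w^2/2$.

Let $\tau(S)$ be the threshold test with $E_0\tau=1/2$, and let $t$ be its threshold. Put $F(\theta)=E_\theta\tau$. Then $F(0)=1/2$ and $F(\infty)=1$. The smallest attainable false discovery probability is $F(-1)$.

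The Mecke identity for Poisson sums, $E[S\tau(S)]=\int w\,E[\tau(S+w)]\,d\nu$, applied at parameter $\theta$ gives

$$f\equiv F'=E_\theta[(S-K')\tau]=e^{-K(\theta)}\!\int\! w\,E_0\big[e^{\theta(S+w)}\big(\tau(S+w)-\tau(S)\big)\big]\,d\nu .$$

The difference of $\tau$'s is nonnegative, and it vanishes unless $S+w\in[t,t+W]$.

We use one fact repeatedly. The log-Laplace transform of a positive measure on an interval of length $W$ has second derivative in $[0,W^2/4]$, since that derivative is a variance. Hence

$$f=e^{-D+M},\qquad 0\le M''\le W^2/4,\qquad M'\le t+W-\bar S. \tag{A1}$$

For comparison, set $r(\theta)={\rm sgn}(\theta)\sqrt{2D}$, $H=\Phi(r)$ and $h=H'=e^{-D}r'/\sqrt{2\pi}$. Taylor's formula gives $r=\theta\sqrt{2V}$ and $r'=U/\sqrt{2V}$, where

$$U=\int_0^1D''(u\theta)\,du,\qquad V=\int_0^1(1-u)D''(u\theta)\,du .$$

Both are Laplace transforms of positive measures on $[0,W]$, so

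$$-W^2/8\le(\ln r')''\le W^2/4. \tag{A2}$$

### 3. The necessary exposure

Build $\tilde r,\tilde H,\tilde h$ in the same way from $\tilde D=D+W^2\theta^2/8$. This only adds an atom at zero to the measures, so Eq. (A2) holds for $\tilde r$. With Eq. (A1), it follows that $\ln(f/\tilde h)$ is convex.

The difference $F-\tilde H$ is nonnegative at $-\infty$ and vanishes at $0$ and at $+\infty$. Suppose it were negative at $-1$. Then $f<\tilde h$ at some point below $-1$, $f>\tilde h$ at some point of $(-1,0)$, and $f\le\tilde h$ at some positive point. This contradicts convexity. Therefore

$$F(-1)\ge\Phi\big(-\sqrt{2IT+W^2/4}\,\big),$$

which gives the left side of Eq. (7).

### 4. The sufficient exposure

Assume $W\le4$ and $IT\ge12.54+W/10+W^2/4$, so that $\sigma\ge Z\ge5$. If $F(-1)\le H(-1)=\Phi(-Z)$, we are done. Suppose instead that $F(-1)>H(-1)$.

Let $c=3W^2/8$ and $\chi=\ln(f/h)-c\theta^2/2$. By Eqs. (A1) and (A2), $\chi$ is concave. Since $F(0)=H(0)$, there is a point $\theta_1\in(-1,0)$ where $f<h$, so $\chi(\theta_1)<0$.

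Set $r_*=2\sqrt{2/\pi}<1.6$ and $k=cr_*/(2\sigma)$. We claim that

$$\int_0^\infty h\,e^{c\theta^2/2-k\theta}\,d\theta\le\tfrac12. \tag{A3}$$

For $\theta>0$, the ratio $r/\theta=\sqrt{2V}$ increases from $\sigma$. Let $\beta\le1/\sigma$ be the value of $\theta/r$ at $r=r_*$. Then

$$\tfrac c2\theta^2-k\theta\le\frac{c}{2\sigma}\,\theta\,(r-r_*)\le\alpha\,r(r-r_*),\qquad \alpha=\frac{c\beta}{2\sigma}\le\frac12 .$$

The second inequality holds on both sides of $r_*$. The integral $\int_0^\infty e^{-r^2/2+\alpha r(r-r_*)}dr/\sqrt{2\pi}$ is convex in $\alpha$. It equals $1/2$ at both $\alpha=0$ and $\alpha=1/2$, which proves Eq. (A3).

Because $\int_0^\infty f=1/2$, Eq. (A3) gives a point $\theta_2>0$ with $\chi(\theta_2)\ge-k\theta_2$. Concavity through $\theta_1$ and $\theta_2$ now yields

$$\chi(-1)\le\frac{(1+\theta_1)\,k\theta_2}{\theta_2-\theta_1}\le k .$$

Let $Q=-D'(-1)$, which is at least $Z^2/2$ by convexity of $D$. Since $r'(-1)=Q/Z$, we have

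$$f(-1)\le \frac{Q}{\sqrt{2\pi}\,Z}\,e^{-Z^2/2+c/2+k}. \tag{A4}$$

Next we show that $t\ge\bar S-W$. Otherwise $M'<0$ by Eq. (A1). Since $D(\theta)\ge D(-\theta)$ for $\theta>0$, this would give $f(-\theta)>f(\theta)$, and hence $F(0)>1/2$.

As $\tau$ vanishes for $S<t$, it follows that

$$f(-1)\ge\big(t-K'(-1)\big)F(-1)\ge(Q-W)F(-1).$$

Combining this with Eq. (A4),

$$F(-1)\le\frac{e^{-Z^2/2}}{\sqrt{2\pi}\,Z}\;\frac{e^{c/2+k}}{1-2W/Z^2}.$$

Three elementary estimates finish the proof:

- $c/2+k\le\frac{3}{16}W^2(1+1.6/5)\le W^2/4$.
- $-\ln(1-2W/25)\le W/10$ for $W\le4$.
- $e^{-12.5}/(5\sqrt{2\pi})\le e^{0.04}\,\Phi(-5)$.

Together they give $F(-1)\le\Phi(-5)$, which is the right side of Eq. (7).

## Appendix B: Details of the effective acceptance

### 1. Lower bounds

For $y<y_c$, Taylor's formula gives

$$g(y)=(\lambda_1-\lambda_0)^2\int_0^1\frac{(1-u)\,du}{a_u+\kappa_u y},$$

with $a_u=a_++u\Delta$ and $\kappa_u=\kappa-u(\kappa-1)$. Here $\lambda_1-\lambda_0=\Delta(1-y/y_c)$. Let $\mathbb E$ average over $u$ with weight proportional to $(1-u)/a_u$. Jensen's inequality gives

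$$\frac{g(y)}{g_0}=\Big(1-\frac y{y_c}\Big)^2\,\mathbb E\,\frac1{1+y\kappa_u/a_u}\ \ge\ \frac{(1-y/y_c)^2}{1+y\,\mathbb E[\kappa_u/a_u]} .$$

Differentiating the equality at $y=0$ shows that $\mathbb E[\kappa_u/a_u]=-g'(0)/g_0-2/y_c$. Directly from the definition, $-g'(0)=\kappa(e^W-1)-W$. Thus $g/g_0\ge m$.

Write $p=a/(a+y)$ and $p_c=a/(a+y_c)$. Then

$$m=\Big(1+\frac a{y_c}\Big)^2\,\frac{(p-p_c)_+^2}{p}\cdot\frac1{p+(a/y_1)(1-p)} .$$

Since $y_1\le a$, both factors that depend on $p$ are nonnegative, nondecreasing and convex. Their product is therefore convex. Jensen's inequality with $\langle p\rangle=\epsilon_0$ proves Eq. (8).

The inequality $y_1\le a$ also gives $m\le p$. By Eq. (3),

$$\epsilon_0-\epsilon_{\rm eff}\le\langle p-m\rangle\le\xi\int_0^\infty(p-m)\,\frac{dy}y=\xi\Lambda .$$

The integral follows by setting $z=y/y_c$ and using

$$\frac{(1-z)^2}{z(1+qz)}=\frac1q+\frac1z-\frac{q(1+1/q)^2}{1+qz}.$$

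### 2. Upper bound

The function $g$ decreases with $\kappa$, so it suffices to take $\kappa=1$. In that case

$$\frac{g(y)}{g_0}=\mathbb E\,\frac{a_u}{a_u+y}\ge p .$$

Since

$$\int_0^\infty\Big(\frac{a_u}{a_u+y}-p\Big)\frac{dy}{y}=\ln\frac{a_u}{a},$$

Eq. (3) gives $\epsilon_{\rm eff}-\epsilon_0\le\xi\,\mathbb E\ln(a_u/a)$.

Under $\mathbb E$, the variable $z=\ln(a_u/a_+)$ has density $a_+(e^W-e^z)/g_0$ on $[0,W]$. Its mean is $(R+a)W^2/(2g_0)-1$. This proves the right side of Eq. (9).

## Appendix C: Exclusion by cut and count

The optimal exclusion test is Eq. (6). A simpler test already gives the guarantees in Table I.

Apply the cut $y\le a$. By Eq. (3), $L(a)\le\xi a$ and

$$\epsilon(a)\ge\epsilon_0-\xi\int_a^\infty p\,\frac{dy}y=\epsilon_0-\xi\ln2\equiv\epsilon_c .$$

Keep each passing event with probability $\epsilon_c/\epsilon(a)$. Then add artificial events at a known rate, chosen so that they and the retained nominal ER events total $\xi a$.

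The nominal background rate is now $b_0=a(\epsilon_c+\xi)$. With a signal and any allowed background, the rate is at least $b_1=\epsilon_c(R+a_-)+\xi a/\kappa$. For Eq. (12) and $\kappa=2$, $b_0=0.02205$ per t·y. Let $N$ be the resulting count. Poisson probabilities give the following.

| $R$ | $b_1$ | $T$ | Exclude if | Probability without signal | Maximum with signal |
|---|---|---|---|---|---|
| 0.09 | 0.05024 | 90 | $N\le1$, or $N=2$ with probability 1/3 | 0.5005 | 0.097 |
| 0.14 | 0.06946 | 45 | $N=0$, or $N=1$ with probability 0.36 | 0.503 | 0.093 |
| 0.26 | 0.1156 | 20 | $N=0$ | 0.643 | 0.099 |
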